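# A short proof of Richou's theorem on ergodic BSDEs with Neumann boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richou proved that an ergodic BSDE driven by a reflected, possibly degenerate, diffusion admits a boundary ergodic constant under any one of three conditions. We give one short proof of all three theorems, using only finite-horizon BSDEs, Schauder's theorem and the Cauchy–Schwarz inequality. The proof also gives the exact condition for existence and uniqueness: the stationary process must accumulate local time at a positive rate.

## 1. The theorem

### Setting

We keep the standing hypotheses (G1)–(G3), (H1)–(H3) and (F1) of Richou [R], whose results we number as in the arXiv version.

* $G=\{\phi>0\}\subset\mathbb R^d$ is bounded and convex, and $D=\overline G$. The function $\phi\in C_b^2(\mathbb R^d)$ has Lipschitz second derivatives, $\partial G=\{\phi=0\}$, and $|\nabla\phi|=1$ on $\partial G$.
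* $g\in C^2(D)$ has Lipschitz second derivatives.
* $b:\mathbb R^d\to\mathbb R^d$, $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$ and $\psi:D\times\mathbb R^{1\times d}\to\mathbb R$ are Lipschitz. Let $\ell$ be a Lipschitz constant of $\psi$ in its second variable, and $\ell_\sigma$ one of $\sigma$ in operator norm.
* There is $\kappa>0$ such that, for $x,y\in D$,
$$
(x-y)\cdot(b(x)-b(y))+\tfrac12\|\sigma(x)-\sigma(y)\|_{\rm HS}^2\le-(\kappa+\ell\ell_\sigma)|x-y|^2. \tag{1}
$$

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. For $x\in D$, the reflected diffusion is the $D$-valued solution of
$$
dX^x_t=b(X^x_t)\,dt+\sigma(X^x_t)\,dW_t+\nabla\phi(X^x_t)\,dK^x_t,\qquad X^x_0=x.
$$
The local time $K^x$ is continuous and nondecreasing, starts at $0$, and increases only when $X^x\in\partial G$. Put $\mathcal Lf=\frac12\operatorname{Tr}(\sigma\sigma^\top\nabla^2f)+b\cdot\nabla f$.

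The ergodic BSDE is, for all $0\le t\le T<\infty$,
$$
Y_t=Y_T+\int_t^T[\psi(X^x_s,Z_s)-\lambda]\,ds+\int_t^T[g(X^x_s)-\mu]\,dK^x_s-\int_t^TZ_s\,dW_s. \tag{E}
$$
A *solution* is a pair $(Y,Z)$ with $Y$ bounded, continuous and adapted, and $Z$ progressively measurable with $\mathbb E\int_0^T|Z_s|^2ds<\infty$ for all $T$. The problem is to find $\mu$ when $\lambda$ is given.

The diffusion has a unique invariant probability measure $\nu$ (see §2). Set
$$
\rho=-\int_D\mathcal L\phi\,d\nu .
$$
We shall see that $\rho$ is the stationary growth rate of the local time, so $\rho\ge0$.

**Theorem.**

**(a)** *For every $\mu$ there are a number $\Lambda(\mu)$, a Lipschitz function $v$ and a bounded Borel function $\zeta$ such that $(v(X^x),\zeta(X^x))$ solves (E) with $\lambda=\Lambda(\mu)$ for every $x\in D$. Conversely, if (E) has a solution for even one $x$, then $\lambda=\Lambda(\mu)$.*

**(b)** *If $\rho>0$, there are constants $0<c\le C$ such that*
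$$
c(\mu'-\mu)\le\Lambda(\mu)-\Lambda(\mu')\le C(\mu'-\mu)\qquad(\mu<\mu'). \tag{2}
$$
*Hence for every $\lambda$ there is exactly one $\mu$ for which (E) has a solution, and a solution of the form given in (a) exists. If $\rho=0$, then $\Lambda$ is constant.*

**(c)** *If $|\psi|\le M$, then $|\Lambda(\mu)-\Lambda(0)+\rho\mu|\le2M$.*

### Previous results

Part (a), with $\zeta$ measurable, is [R, Theorems 3.1 and 3.2]. Richou's main results find $\mu$ for every $\lambda$ in three cases.

* **Theorem 3.5** gives existence of $\mu$ and the estimate (c), but not uniqueness. It assumes (F2): $\psi$ is bounded and $\rho>0$.
* **Theorem 3.7** gives existence and uniqueness. It assumes (F2′): $-\mathcal L\phi>\ell\sup_D|\sigma^\top\nabla\phi|$ on $D$.
* **Theorem 4.3** gives existence and uniqueness when $\sigma=\sqrt2I$, $b=-\nabla U$ and $\nabla^2U\ge c_0I$ with $c_0>0$. Here (1) holds with $\ell_\sigma=0$ and $\kappa=c_0$. It assumes (F2″):
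$$
\rho>\ell\Big(\frac{\operatorname{osc}_D(x\cdot\nabla U)}{\sqrt{2c_0}}+\sqrt2\sup_D|\nabla\phi|\Big).
$$

Each of these conditions implies $\rho>0$, so the Theorem contains all three results.

The boundary ergodic problem was first studied by PDE methods, by Arisawa [A] and by Barles and Da Lio [BD]. The latter obtain existence under ellipticity assumptions, and explain that uniqueness of $\mu$ requires the boundary to be "sufficiently seen". Madec [M] and Hu and Madec [HM] weaken dissipativity, but use an invertible $\sigma$, penalization and regularization. I know of no shorter proof than Richou's under his hypotheses.

### What is new

The proof removes the three substantial ingredients of [R].

| Task | In [R] | Here |
|---|---|---|
| Remove the $dK$ term | Solvability and regularity for an elliptic Neumann problem | The formula $h=(\mu-g)\phi$ |
| Solve for fixed $\mu$ | Infinite-horizon BSDEs [BH] and a vanishing-discount limit for $(Y,Z)$ [FHT] | A fixed point of the finite-horizon semigroup |
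| Invert $\Lambda$ | Three separate arguments, the last using penalization, the Bakry–Émery criterion and a deviation inequality | Cauchy–Schwarz at one fixed time |

The necessary and sufficient condition in (b) also appears to be new. It needs neither boundedness of $\psi$ nor any smallness of $\ell$ beyond (1), and it supplies the uniqueness missing from Theorem 3.5.

From [R] I keep the plan of fixing $\mu$ first and subtracting a function with the right normal derivative. I also keep the elementary computations (3), (4), (9) and the calculation behind (7), all proved below. The Girsanov linearization is that of [BH]. The fixed-point idea is Fathi's, from his proof of the weak KAM theorem [F]. For equations without reflection, [LLT] uses a compactness argument for finite-horizon solutions as the horizon tends to infinity, and [GRS] uses a different fixed-point equation, for the gradient.

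## 2. Tools

Besides basic stochastic calculus and Markov process theory, we use three classical facts.

1. The reflected equation has a unique strong solution, which is a time-homogeneous Markov process [LS]. Convexity is not needed for this.
2. Consider a BSDE on $[0,T]$ with terminal value in $L^2$ and driver $f(s,z)$, where $f$ is $\ell$-Lipschitz in $z$ and $f(\cdot,0)$ is square integrable. It has a unique square-integrable solution [PP]. For two such equations, $\sup_t\mathbb E|Y_t-Y'_t|^2$ is at most a constant times $\mathbb E\big[|Y_T-Y'_T|^2+\int_0^T|(f-f')(s,Z_s)|^2ds\big]$ [EPQ].
3. A continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point (Schauder).

**Change of measure.** A *drift* is a progressively measurable $\mathbb R^d$-valued process $\beta$ with $|\beta|\le\ell$. On a given horizon $T$, put
$$
\Gamma=\exp\Big(\int_0^T\beta_s\cdot dW_s-\tfrac12\int_0^T|\beta_s|^2ds\Big),\qquad \mathbb P^\beta=\Gamma\,\mathbb P .
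$$
Then $W^\beta=W-\int_0^\cdot\beta_s\,ds$ is a $\mathbb P^\beta$-Brownian motion. Comparing $\Gamma^{\pm2}$ with the exponential martingales of $\pm2\beta$ gives $\mathbb E\Gamma^{\pm2}\le e^{3\ell^2T}$. In particular, for square-integrable $Z$ we have $\mathbb E^\beta\big[(\int_0^T|Z|^2ds)^{1/2}\big]<\infty$, so $\int Z\,dW^\beta$ is a $\mathbb P^\beta$-martingale.

If $H(x,z)$ is $\ell$-Lipschitz in $z$, then
$$
H(X,Z)-H(X,Z')=(Z-Z')\beta,\qquad \beta=\frac{H(X,Z)-H(X,Z')}{|Z-Z'|^2}\,(Z-Z')^\top,
$$
where $\beta=0$ if $Z=Z'$. This $\beta$ is a drift. Subtracting two BSDEs and taking expectations under $\mathbb P^\beta$ removes both this term and the stochastic integral. We call this *linearizing*.

**Contraction.** Let $\Delta=X^x-X^y$ and let $\beta$ be a drift. In Itô's formula for $|\Delta|^2$ the reflection terms are nonpositive, because $G$ is convex and $\nabla\phi$ is its inward normal. Replacing $dW$ by $dW^\beta+\beta\,dt$ contributes at most $2\ell\ell_\sigma|\Delta|^2dt$. By (1), $e^{2\kappa t}|\Delta_t|^2$ is therefore a $\mathbb P^\beta$-supermartingale, and
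$$
\mathbb E^\beta|X^x_t-X^y_t|^2\le e^{-2\kappa t}|x-y|^2. \tag{3}
$$
Taking $\beta=0$ shows that $X$ is Feller on the compact set $D$. So it has an invariant probability measure $\nu$, and (3) shows that $\nu$ is unique.

**Local time.** Itô's formula for $\phi(X^x)$ gives
$$
K^x_t=\phi(X^x_t)-\phi(x)-\int_0^t\mathcal L\phi(X^x_s)\,ds-\int_0^t(\nabla\phi^\top\sigma)(X^x_s)\,dW_s. \tag{4}
$$
Let $k_t(x)=\mathbb EK^x_t$. Take expectations in (4), and use the invariance of $\nu$ and (3). Since $\phi$ and $\mathcal L\phi$ are Lipschitz on $D$, we get
$$
\int_Dk_t\,d\nu=\rho t,\qquad \operatorname{Lip}k_t\le2\operatorname{Lip}\phi+\kappa^{-1}\operatorname{Lip}(\mathcal L\phi). \tag{5}
$$

## 3. Existence for fixed $\mu$

**Step 1: remove the boundary term.** Put
$$
h=(\mu-g)\phi,\qquad p=\nabla h^\top\sigma,\qquad F(x,z)=\psi(x,z+p(x))+\mathcal Lh(x).
$$
The function $F$ is $\ell$-Lipschitz in $z$, and $a$-Lipschitz in $x$ for some $a$. On $\partial G$ we have $\nabla h\cdot\nabla\phi=\mu-g$, so
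$$
dh(X^x_t)=\mathcal Lh(X^x_t)\,dt+[\mu-g(X^x_t)]\,dK^x_t+p(X^x_t)\,dW_t .
$$
It therefore suffices to find a number $\lambda$, a Lipschitz function $u$ and a bounded Borel function $\xi$ such that, for all $x$ and $t\le T$,
$$
u(X^x_t)=u(X^x_T)+\int_t^T[F(X^x_s,Z^x_s)-\lambda]\,ds-\int_t^TZ^x_s\,dW_s \tag{6}
$$
with $Z^x=\xi(X^x)$. Then $v=u+h$ and $\zeta=\xi+p$ solve (E).

**Step 2: a fixed point.** For Lipschitz $f:D\to\mathbb R$, let $(Y^x,Z^x)$ solve the BSDE on $[0,T]$ with driver $F(X^x_s,z)$ and terminal value $f(X^x_T)$. Define $S_Tf(x)=Y^x_0$. The map $S_T$ commutes with the addition of constants, and linearizing gives $\|S_Tf-S_Tf'\|_\infty\le\|f-f'\|_\infty$.

For two starting points $x,y$, there is a drift $\beta$ with
$$
|F(X^x,Z^x)-F(X^y,Z^y)-(Z^x-Z^y)\beta|\le a|X^x-X^y|.
$$
Linearizing and using (3), we obtain, with $R=a/\kappa$,
$$
\begin{aligned}
|S_Tf(x)-S_Tf(y)|&\le\mathbb E^\beta\Big[|f(X^x_T)-f(X^y_T)|+a\int_0^T|X^x_s-X^y_s|\,ds\Big]\\
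&\le\big(e^{-\kappa T}\operatorname{Lip}f+(1-e^{-\kappa T})R\big)\,|x-y|.
\end{aligned} \tag{7}
$$

We also have the usual Markov identity
$$
Y^x_t=(S_{T-t}f)(X^x_t). \tag{8}
$$
Indeed, restart the forward and backward equations at time $t$ from an $\mathcal F_t$-measurable state. If the state is deterministic, the identity holds by time homogeneity. It extends to finitely valued states by pasting solutions, and to all states by (3), (7) and $L^2$ stability. Restricting the BSDE to $[0,t]$ now gives $S_T=S_tS_{T-t}$.

Fix $x_0\in D$. The set
$$
A=\{f\in C(D):\ f(x_0)=0,\ \operatorname{Lip}f\le R\}
$$
is convex, and compact by Arzelà–Ascoli. By (7), $f\mapsto S_tf-(S_tf)(x_0)$ is a continuous self-map of $A$. Schauder's theorem shows that each compact set
$$
A_n=\{f\in A:\ S_{2^{-n}}f-f\text{ is constant}\}
$$
is nonempty. The semigroup property gives $A_{n+1}\subset A_n$, so some $u$ lies in every $A_n$. Define $\lambda$ by $S_1u=u+\lambda$. Then $S_tu=u+\lambda t$ for all dyadic $t$.

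Take $f=u$ and an integer $T$ in (8). We get $Y^x_t=u(X^x_t)+\lambda(T-t)$ for dyadic $t$, and hence for all $t\le T$ by continuity of paths. This is (6) on $[0,T]$. The processes $Z^x$ for different $T$ agree, because $\int Z^xdW$ is the martingale part of $u(X^x)$. So (6) holds on the whole half-line.

**Step 3: $Z^x$ is a function of $X^x$.** Since $u$ is $R$-Lipschitz, the quadratic variation of $u(X^x)$ on any interval is at most $R^2$ times that of $X^x$. Thus $|Z^x|\le R\sup_D\|\sigma\|_{\rm HS}$ almost everywhere, and the $ds$-integrand in (6) is bounded too.

Define the continuous functions $\xi_n(y)=n\,\mathbb E[u(X^y_{1/n})W_{1/n}^\top]$. The Markov property, (6) and the Itô isometry give
$$
\xi_n(X^x_t)=\mathbb E\Big[n\int_t^{t+1/n}Z^x_s\,ds\ \Big|\ \mathcal F_t\Big]+O(n^{-1/2}),
$$
with a uniform error term. Taking $t=0$ shows that the $\xi_n$ are uniformly bounded. By Lebesgue differentiation and dominated convergence, the right side tends almost surely to $Z^x_t$ for almost every $t$.

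Set $\xi=\lim\xi_n$ where the limit exists, and $\xi=0$ elsewhere. Then $Z^x=\xi(X^x)$ holds $dt\otimes d\mathbb P$-almost everywhere, for every $x$. This proves the existence statement in (a).

## 4. Uniqueness, and the choice of $\mu$

Let $(Y,Z)$ and $(Y',Z')$ solve (E) from the same point $x$, with constants $(\lambda,\mu)$ and $(\lambda',\mu')$. Linearizing gives a drift $\beta$ such that, for every $T$,
$$
(\lambda-\lambda')T=(\mu'-\mu)\,\mathbb E^\beta K^x_T+\mathbb E^\beta[Y_T-Y'_T]-(Y_0-Y'_0). \tag{9}
$$

**End of the proof of (a).** If $\mu=\mu'$, the right side is bounded in $T$. Hence $\lambda=\lambda'$.

**Proof of (b).** Suppose $\rho>0$. By (5), the mean of $k_t$ tends to infinity while its oscillation stays bounded. So there is $\tau>0$ with
$$
m:=\min_Dk_\tau>0. \tag{10}
$$
By (4), $N:=e^{3\ell^2\tau/2}\sup_x\|K^x_\tau\|_{L^2}$ is finite. For any $x$ and any drift on $[0,\tau]$, Cauchy–Schwarz gives
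$$
\mathbb E[\Gamma^{\pm1}K^x_\tau]\le N,\qquad m^2\le(\mathbb EK^x_\tau)^2\le\mathbb E[\Gamma K^x_\tau]\;\mathbb E[\Gamma^{-1}K^x_\tau].
$$
Therefore
$$
m^2/N\le\mathbb E^\beta K^x_\tau\le N. \tag{11}
$$

Let $\mu<\mu'$, let $v,v'$ be the corresponding functions from (a), and put $w=v-v'$. With $T=\tau$, (9) reads
$$
\big(\Lambda(\mu)-\Lambda(\mu')\big)\tau=(\mu'-\mu)\,\mathbb E^\beta K^x_\tau+\big[\mathbb E^\beta w(X^x_\tau)-w(x)\big].
$$
The bracket is nonnegative when $x$ minimizes $w$, and nonpositive when $x$ maximizes $w$. These two choices and (11) give (2), with $c=m^2/(N\tau)$ and $C=N/\tau$. So $\Lambda$ is a continuous, strictly decreasing bijection of $\mathbb R$. By (a), equation (E) is solvable exactly when $\mu=\Lambda^{-1}(\lambda)$.

Suppose instead that $\rho=0$. By (5), for $\nu$-almost every $x$ we have $k_n(x)=0$ for all integers $n$, that is, $K^x\equiv0$ almost surely. At such a point (E) does not involve $\mu$. The uniqueness in (a) then shows that $\Lambda$ is constant.

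**Proof of (c).** Subtract the equations for $\mu$ and $0$ and take expectations under $\mathbb P$. With $w$ the difference of the two functions from (a),
$$
\big|(\Lambda(\mu)-\Lambda(0))T+\mu k_T(x)\big|\le2MT+2\|w\|_\infty .
$$
Integrate against $\nu$ using (5), divide by $T$, and let $T\to\infty$. The Theorem is proved. ∎

## 5. Complements

The proof above does not use this section.

### 5.1 Noise in one direction is enough

*If there is a vector $e$ with $\sigma(x)^\top e\ne0$ for all $x\in D$, then $\rho>0$.*

As in [BD], take an exponential $f(x)=\exp(q\,e\cdot x)$. For large $q$,
$$
\mathcal Lf=\big(\tfrac12q^2|\sigma^\top e|^2+q\,b\cdot e\big)f\ge\varepsilon>0\quad\text{on }D.
$$
If $\rho=0$, choose $x$ with $K^x\equiv0$. Itô's formula gives $\mathbb Ef(X^x_t)\ge\varepsilon t$, which is impossible since $f$ is bounded on $D$. ∎

This covers every invertible $\sigma$ and every nonzero constant $\sigma$. In particular, (F2″) can be deleted from [R, Theorem 4.3].

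### 5.2 Uniqueness of $v$

*For fixed $\mu$, the function $v$ is unique among continuous functions, up to an additive constant.*

Let $w$ be the difference of two such functions. By (9), $w(x)=\mathbb E^\beta w(X^x_T)$ for a drift depending on $x$. Let $x$ maximize $w$ and let $y$ minimize it. Each $\mathbb P^\beta$ is equivalent to $\mathbb P$, so $w(X^x_T)=\max w$ and $w(X^y_T)=\min w$ hold $\mathbb P$-almost surely. By (3), $X^x_T-X^y_T\to0$ in probability. Uniform continuity gives $\max w=\min w$. ∎

### 5.3 Nonconvex domains

Richou [R, Theorem 7.4] extends his Theorems 3.1, 3.5 and 3.7 to bounded nonconvex $G$ when $\sigma$ is constant. The same proof covers this extension.

Let $\alpha>0$ satisfy $\nabla^2\phi\le\alpha I$ on the convex hull of $D$. Let $B(x,y,z,z')$ be Borel, with $|B|\le\ell$ and
$$
(z-z')B=\tfrac12\big[\psi(x,z)+\psi(y,z)-\psi(x,z')-\psi(y,z')\big].
$$
Write $n=\nabla\phi(x)+\nabla\phi(y)$. Richou replaces (1) by
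$$
\theta:=\sup_{x\ne y,\ z\ne z'}\Big\{\frac{2(x-y)\cdot(b(x)-b(y))}{|x-y|^2}-\alpha\big(\mathcal L\phi(x)+\mathcal L\phi(y)+n\cdot\sigma B\big)+\alpha^2|\sigma^\top n|^2\Big\}<0.
$$

*Under these hypotheses (a) and (c) hold, the latter for any invariant probability measure $\nu$. Under (F2) or (F2′), (2) holds too, so $\mu$ exists and is unique for every $\lambda$.*

*Proof.* For $z=z'$, redefine $B(x,y,z,z)$ as $B(x,y,z_0,0)$ with a fixed $z_0\neq0$. The bound by $\theta$ then holds there too. Following [LS, R], put
$$
r(x,y)=e^{-\alpha(\phi(x)+\phi(y))/2}|x-y|,
$$
which is comparable to $|x-y|$. In Step 2 choose the drift
$$
\beta=B\big(X^x,X^y,Z^x+p(X^x),Z^y+p(X^y)\big).
$$
Since $\psi$, $p$ and $\mathcal Lh$ are Lipschitz, the linearization error is at most $a\,r(X^x,X^y)$ for some constant $a$.

For $x\in\partial G$ and $y\in D$, Taylor's formula and $\phi(y)\ge0=\phi(x)$ give $2(x-y)\cdot\nabla\phi(x)\le\alpha|x-y|^2$. Hence the reflection terms in Itô's formula for $r(X^x,X^y)^2$ are nonpositive. Under $\mathbb P^\beta$, the $dt$-term is $r^2$ times the expression in braces, with $\alpha^2/2$ in place of $\alpha^2$. Thus
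$$
\mathbb E^\beta r(X^x_t,X^y_t)^2\le e^{\theta t}r(x,y)^2.
$$
For $\beta=0$ the same computation holds with some finite constant in place of $\theta$. This gives the $L^2$ continuity in the starting point used in (8) and Step 3, and the continuity of $k_t$.

Now run Step 2 with $\kappa=-\theta/2$, measuring Lipschitz constants with $r$. The set $A$ is still compact and convex, as no triangle inequality is needed. The rest of the proofs of (a) and (c) is unchanged.

For (2) we only need (10). Under (F2′) it follows from (4), since $-\mathcal L\phi$ has a positive minimum on $D$. Under (F2), part (c) shows that $\Lambda$ is not constant, so no point $x$ has $K^x\equiv0$ almost surely. The relatively open sets $\{k_t>0\}$ then increase to the compact set $D$, and one of them equals $D$. ∎
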